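# Golod–Shafarevich Ideals for Kac–Moody Algebras of Indefinite Type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak n$ be the positive part of the Kac–Moody algebra of an indecomposable symmetrizable matrix $A$. We show that, with five possible exceptions of rank at most three, $\mathfrak n$ has a Golod–Shafarevich ideal of finite codimension if and only if $A$ is of indefinite type. None of the five matrices is symmetric. We also transfer the result to Kac–Moody–Steinberg groups over large prime fields, including the positive unipotent group of $E_{10}$.

## Introduction

The positive part $\mathfrak n$ of a Kac–Moody algebra changes character as one passes from affine to indefinite type. In affine type it has polynomial growth. In indefinite type it contains free subalgebras [K, Ma] and grows exponentially. However, free subalgebras say nothing about quotients. The standard measure of largeness for quotients is the inequality of Golod and Shafarevich [GS]. An algebra satisfying it remains infinite-dimensional when any sufficiently sparse set of relations is imposed, and this is how Golod [Go] solved the general Burnside problem.

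The inequality entered Kac–Moody theory through the work of Ershov [Er1]. He showed that, for suitable diagrams with many edges, the positive unipotent subgroup of a Kac–Moody group over $\mathbb F_p$ is Golod–Shafarevich. This gave the first such groups with property (T). Ershov and Jaikin-Zapirain [EJ1] found further examples among Kac–Moody–Steinberg groups. The weighted form of the inequality, which is the one we use, is developed in [Er2, EJ2].

These examples raise the question of which Kac–Moody algebras and groups are Golod–Shafarevich, up to finite codimension or finite index. To our knowledge this has been open even for $E_{10}$. The difficulty is that every pair of non-adjacent vertices contributes a quadratic relation. For $E_{10}$ the Serre presentation gives the polynomial $1-10t+36t^2+18t^3$, which is positive for all $t>0$.

In this paper we show that the dividing line is indefinite type (Theorem 5.1). The answer is complete for symmetric matrices and for all symmetrizable matrices of rank at least four. Five non-symmetric matrices of rank two or three are left undecided.

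Our method is to count generators and relations by characters of a Levi subalgebra. The nilradical of a maximal parabolic subalgebra has one integrable module of generators and finitely many integrable modules of relations. This is the low-degree part of the theorem of Garland and Lepowsky [GL], and it underlies the level decompositions of [FF, BKM]. We observe that, when the Levi subalgebra is infinite-dimensional, suitable weights make the relations negligible. For an affine Levi subalgebra this comes from the leading term of the known asymptotics of characters (see [KW]). For $E_{10}\supset E_9$ it amounts to the inequality $31/2<2\cdot 8$ between central charges, familiar from the coset construction [GKO].

We then reduce modulo $p$ and show that the corresponding groups are virtually generalized Golod–Shafarevich (Theorem 6.2). Here $p$ must be large, and we give no explicit bound.

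The paper is organized as follows. Section 1 fixes notation. Section 2 reduces the problem to an inequality between characters. Section 3 proves this inequality when $A$ has a proper subdiagram of infinite type, and Section 4 treats the remaining diagrams. Section 5 contains the main theorem and its consequences for quotients, and Section 6 deals with groups. For background on Kac–Moody algebras see [K], and for Golod–Shafarevich groups see the survey [Er3].

## 1. Preliminaries

**1.1.** We work over a field of characteristic zero. The Kac–Moody algebras and integrable modules below are defined over $\mathbb Q$, so results proved over $\mathbb C$ apply to them.

Let $A=(a_{ij})_{i,j\in I}$ be an indecomposable symmetrizable generalized Cartan matrix, with $a_{ij}=\alpha_j(\alpha_i^\vee)$, and put $Q_+=\sum\mathbb Z_{\ge0}\alpha_i$. By the Gabber–Kac theorem [K, Theorem 9.11], $\mathfrak n$ has generators $e_i$ of degree $\alpha_i$ and defining relations
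$$(\operatorname{ad}e_i)^{1-a_{ij}}e_j=0\qquad(i\ne j).$$
For $J\subseteq I$, let $\mathfrak g_J$ be the Kac–Moody algebra of the corresponding submatrix and $\mathfrak n_J$ its positive part.

We label the edge $ij$ of the diagram by $a_{ij}a_{ji}$. A diagram is *strictly hyperbolic* if it is connected, of indefinite type, and all its proper subdiagrams are of finite type. A minimal diagram of infinite type is either affine or strictly hyperbolic.

**1.2.** For a $Q_+$-graded space $X$ and $\tau\in(0,1)^I$, set
$$X(\tau)=\sum_\beta(\dim X_\beta)\,\tau^\beta\in[0,\infty],\qquad \tau^{\sum n_i\alpha_i}=\prod\tau_i^{n_i}.$$
We write $X(t)$ when all $\tau_i=t$. By the PBW theorem, a graded Lie algebra $\mathfrak a$ with $\mathfrak a_0=0$ has $\mathfrak a(\tau)<\infty$ if and only if $U(\mathfrak a)(\tau)<\infty$.

By the denominator identity, the power series $D_J=1/U(\mathfrak n_J)$ has coefficients $0,\pm1$. It is therefore holomorphic on the open unit polydisc.

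For a dominant integral weight $\mu$ of $\mathfrak g_J$, let
$$V(\mu)=U(\mathfrak n_J)\Big/\sum_{j\in J}U(\mathfrak n_J)\,e_j^{\mu(\alpha_j^\vee)+1},\qquad \chi_\mu(\tau)=V(\mu)(\tau)\le U(\mathfrak n_J)(\tau).$$
Then $V(\mu)$ is the restriction to $\mathfrak n_J$ of the irreducible integrable $\mathfrak g_J$-module of lowest weight $-\mu$ [K, Corollary 10.4].

**1.3.** We call a graded subalgebra $\mathfrak a\subseteq\mathfrak n$ *Golod–Shafarevich* if it is finitely generated and, for some $\tau\in(0,1)^I$,
$$1-H_1(\mathfrak a)(\tau)+H_2(\mathfrak a)(\tau)<0. \tag{1}$$
Here $H_1$ and $H_2$ are the spaces of generators and relations of a minimal presentation.

Let $\operatorname{Lie}(X)$ denote the free Lie algebra on $X$. Suppose $\mathfrak a=\operatorname{Lie}(X)/\mathfrak r$, where the ideal $\mathfrak r$ is generated by a graded subspace $Y$. There is an exact sequence
$$0\to H_2(\mathfrak a)\to\mathfrak r/[\operatorname{Lie}(X),\mathfrak r]\to X\to H_1(\mathfrak a)\to0. \tag{2}$$
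Hence (1) holds whenever $X(\tau)$ and $Y(\tau)$ are finite and
$$1-X(\tau)+Y(\tau)<0. \tag{3}$$

For any graded Lie algebra $\mathfrak a$ with a presentation satisfying (3), we have $\mathfrak a(\tau)=\infty$. Indeed, put $U=U(\mathfrak a)$. The sequence $U\otimes Y\to U\otimes X\to U$ is exact, and the last map has one-dimensional cokernel. If $U(\tau)$ were finite, we would obtain $U(\tau)(1-X(\tau)+Y(\tau))\ge1$. In particular, $\mathfrak a$ has *exponential growth*, meaning that $\mathfrak a(t)=\infty$ for some $t<1$.

**1.4.** In finite and affine type the root multiplicities are bounded, so $\mathfrak n(t)<\infty$ for all $t<1$.

In indefinite type there is a positive root $\gamma$ of negative norm, and all its positive multiples are roots. The subalgebra $\bigoplus_{m\ge1}\mathfrak n_{m\gamma}$ is free [K, Corollary 11.12] and infinite-dimensional. Thus $\mathfrak n$ has exponential growth.

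## 2. Nilradicals of maximal parabolic subalgebras

Fix a vertex $0\in I$ and put $J=I\setminus\{0\}$. Let $\mathfrak u$ be the ideal of $\mathfrak n$ generated by $e_0$, so that $\mathfrak n=\mathfrak n_J\ltimes\mathfrak u$. Let $\lambda$ be a weight of $\mathfrak g_J$ with $\lambda(\alpha_j^\vee)=-a_{j0}$.

We write $j\sim0$ if $j\in J$ and $a_{0j}\ne0$. For such $j$ set
$$k_j=1-a_{0j}\ge2,\qquad \mu_j=k_j\lambda-\alpha_j .$$
The weights $\lambda$ and $\mu_j$ are dominant. Let $V$ be the module $V(\lambda)$ with its generator $v$ placed in degree $\alpha_0$.

**Proposition 2.1.** *We have $\mathfrak u\cong\operatorname{Lie}(V)/(Y)$, where $Y=\sum_{j\sim0}Y_j$ and $Y_j$ is an $\mathfrak n_J$-submodule of $\operatorname{Lie}(V)$. Each $Y_j$ is a quotient of $V(\mu_j)$ with its generator in degree $k_j\alpha_0+\alpha_j$.*

*Proof.* First impose only the relations of $\mathfrak n_J$ and the relations $(\operatorname{ad}e_j)^{1-a_{j0}}e_0=0$. The resulting algebra is $\mathfrak n_J\ltimes\operatorname{Lie}(V)$, with $e_0=v$, since the two have the same universal property.

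Up to sign, the remaining relations are
$$s_j=(\operatorname{ad}v)^{k_j-1}(e_jv),\qquad j\sim0.$$
The ideal they generate is the ideal of $\operatorname{Lie}(V)$ generated by the modules $Y_j=U(\mathfrak n_J)s_j$.

The algebra $\mathfrak g_J$ acts integrably on $\operatorname{Lie}(V)$. The element $s_j$ has degree $k_j\alpha_0+\alpha_j$, so it is killed by the Chevalley generators $f_i$ with $i\in J\setminus\{j\}$. It is also killed by $f_j$, because $\operatorname{Lie}(V)$ vanishes in degree $k_j\alpha_0$. By $\mathfrak{sl}_2$-theory, $e_i^{\mu_j(\alpha_i^\vee)+1}s_j=0$ for all $i\in J$. ∎

For $m\ge1$, let $\mathfrak b_m$ be the sum of the root spaces of $\mathfrak n_J$ of height at least $m$. Then $\mathfrak a_m=\mathfrak b_m\oplus\mathfrak u$ is an ideal of finite codimension in $\mathfrak n$.

**Lemma 2.2.** *The Lie algebra $\mathfrak a_m$ is finitely generated.*

*Proof.* As an ideal, $\mathfrak a_m$ is generated by $e_0$ and the root spaces of $\mathfrak n_J$ of height $m$. Hence $M=H_1(\mathfrak a_m)$ is a finitely generated module over the finite-dimensional algebra $\mathfrak q=\mathfrak n/\mathfrak a_m$. The $e_j$ act locally nilpotently on $M$.

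Consider the span of the elements of $\mathfrak q$ acting locally nilpotently on $M$. It is stable under all $\exp(c\operatorname{ad}e_j)$, and hence under $\operatorname{ad}e_j$. It contains the $e_j$, so it equals $\mathfrak q$.

Thus $\mathfrak q$ has a basis acting locally nilpotently on $M$, and the PBW theorem gives $\dim M<\infty$. Since $\mathfrak a_m$ is positively graded, the lemma follows. ∎

Write $z=\tau_0$ and define
$$\Phi(\tau)=1-z\,\chi_\lambda(\tau)+\sum_{j\sim0}z^{k_j}\tau_j\,\chi_{\mu_j}(\tau).$$

**Proposition 2.3.** *Suppose that $\mathfrak n_J(\tau)<\infty$ and $\Phi(\tau)<0$ for some $\tau\in(0,1)^I$. Then $\mathfrak a_m$ is Golod–Shafarevich for all large $m$.*

*Proof.* By Proposition 2.1, the algebra $\mathfrak a_m=\mathfrak b_m\ltimes\mathfrak u$ has a presentation with generators $\mathfrak b_m\oplus V$. Its relations are $Y$, the multiplication table of $\mathfrak b_m$, and the table of the action of $\mathfrak b_m$ on $V$.

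Put $b=\mathfrak b_m(\tau)$. For this presentation the left side of (3) is at most
$$\Phi(\tau)-b+b^2+b\,V(\tau).$$
Since $\mathfrak n_J(\tau)<\infty$, the number $V(\tau)$ is finite and $b\to0$ as $m\to\infty$. The result now follows from 1.3 and Lemma 2.2. ∎

## 3. Growth of characters

In this section we verify the hypothesis of Proposition 2.3 when $A$ has a proper subdiagram of infinite type. We begin with minimal such subdiagrams.

**Proposition 3.1.** *Let $K$ be affine or strictly hyperbolic, and let $t_0\in(0,1]$ be the radius of convergence of $U(\mathfrak n_K)(t)$. Let $\lambda$ be a dominant integral weight of $\mathfrak g_K$ with $\lambda(\alpha_i^\vee)>0$ for some $i\in K$. Suppose that $\mu=k\lambda-\alpha_j$ is dominant, where $k\ge2$ and $j\in K$. Then, as $t\uparrow t_0$,*
$$\chi_\lambda(t)\to\infty\qquad\text{and}\qquad\chi_\mu(t)/\chi_\lambda(t)^k\to0.$$

*Proof.* Let
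$$D^\vee(\sigma)=\prod_{\gamma}(1-\sigma^\gamma)^{\operatorname{mult}\gamma}$$
be the denominator for the transpose of the Cartan matrix of $K$. The product runs over the positive roots of the dual root system. The principal specialization of the character formula [K, Proposition 10.10] states that, for dominant integral $\nu$,
$$\chi_\nu(t)=\frac{N_\nu(t)}{N_0(t)},\qquad N_\nu(t)=D^\vee\big((t^{\nu(\alpha_l^\vee)+1})_{l\in K}\big). \tag{4}$$
Moreover $N_0(t)=D_K(t)$, since both equal $\sum_w\varepsilon(w)\,t^{\langle\rho-w\rho,\rho^\vee\rangle}$.

*Case 1: $K$ is affine.* Here $t_0=1$. Let $c$ be the smallest positive imaginary root of the dual system. Counted with multiplicity, the positive dual roots form a finite number $P$ of progressions $\{\gamma+nrc\mid n\ge0\}$, for a fixed integer $r\ge1$.

For $a,b>0$, comparison with an integral gives
$$\lim_{s\downarrow0}\ s\sum_{n\ge0}\log\big(1-e^{-s(a+bn)}\big)=-\frac{\pi^2}{6b}.$$
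Put $h=\rho(c)$. Then (4) yields
$$\lim_{s\downarrow0}\ s\log\chi_\nu(e^{-s})=\frac{\pi^2P}{6rh}\cdot\frac{\nu(c)}{\nu(c)+h}.$$
Now $\ell=\lambda(c)$ is positive and $\mu(c)=k\ell$. Both assertions follow from
$$0<\frac{k\ell}{k\ell+h}<k\cdot\frac{\ell}{\ell+h}.$$

*Case 2: $K$ is strictly hyperbolic.* By 1.4, $t_0<1$. The series $1/N_0$ has nonnegative coefficients, so it is singular at $t_0$ by Pringsheim's theorem. Since $N_0$ is holomorphic in the unit disc, $N_0(t_0)=0$.

On $[0,t_0)^K$ the product defining $D^\vee$ converges. There $D^\vee$ takes values in $(0,1]$ and is non-increasing in each variable. By continuity, it is nonnegative and non-increasing on $[0,t_0]^K$.

Let $f(s)$ be the value of $D^\vee$ at the point with $\sigma_i=s$ and $\sigma_l=t_0$ for $l\neq i$. The function $f$ is analytic on $(-1,1)$. Since $K\setminus\{i\}$ is of finite type, $f(0)$ is a finite product of positive factors. If $f$ vanished at some $s\in[0,t_0)$, it would vanish on $[s,t_0]$, and hence identically. Therefore
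$$N_\lambda(t)\ge f(t_0^2)>0\qquad(0\le t\le t_0).$$
For $t<t_0$ we obtain $\chi_\lambda(t)\ge f(t_0^2)/N_0(t)$ and $\chi_\mu(t)\le1/N_0(t)$. Since $N_0(t)\to0$ and $k\ge2$, both assertions follow. ∎

**Proposition 3.2.** *If $A$ has a proper subdiagram of infinite type, then the hypothesis of Proposition 2.3 holds for a suitable vertex $0$.*

*Proof.* Choose a minimal subdiagram $K$ of infinite type and a vertex $0\notin K$ adjacent to $K$. Then $\lambda(\alpha_i^\vee)>0$ for some $i\in K$. Write $\chi^K_\nu$ for the character attached to $\mathfrak g_K$ and the restriction of $\nu$.

By Proposition 3.1 there is $t<t_0$ such that
$$z:=2/\chi^K_\lambda(t)<1,\qquad \sum_{j\sim0,\ j\in K}z^{k_j}\chi^K_{\mu_j}(t)<1. \tag{5}$$
For $0<\eta<1$, let $\tau(\eta)$ have coordinate $z$ at $0$, coordinates $t$ on $K$, and coordinates $\eta$ on $J\setminus K$.

Consider the compact set where $|\sigma_j|\le t$ for $j\in K$ and $\sigma_j=0$ for $j\in J\setminus K$. On it, $D_J$ equals the absolutely convergent product $D_K$, which has no zeros. Hence $1/D_J$ is holomorphic on an open polydisc containing this set. It follows that $U(\mathfrak n_J)(\tau(\eta))<\infty$ for small $\eta$.

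By dominated convergence, $\chi_\nu(\tau(\eta))\to\chi_\nu^K(t)$ as $\eta\to0$. The terms of $\Phi$ indexed by $j\notin K$ carry the factor $\tau_j=\eta$, so they tend to zero. By (5),
$$\lim_{\eta\to0}\Phi(\tau(\eta))=-1+t\sum_{j\sim0,\ j\in K}z^{k_j}\chi^K_{\mu_j}(t)<0.\qquad∎$$

## 4. Strictly hyperbolic algebras

We now suppose that $A$ is strictly hyperbolic. Call $A$ *exceptional* if its diagram is a single edge labelled $5$, or a path with two edges labelled $2$ and $3$. Up to renumbering, there is one matrix of the first kind and there are four of the second.

**Proposition 4.1.** *If $A$ is strictly hyperbolic and not exceptional, then the hypothesis of Proposition 2.3 holds for a suitable vertex $0$.*

*Proof.* Here $J$ is of finite type, so $\mathfrak n_J$ is finite-dimensional and $\Phi$ is a polynomial. By continuity, it suffices to set $\tau_j=1$ for $j\in J$ and find $z\in(0,1)$ with
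$$\phi(z)=1-z\dim V(\lambda)+\sum_{j\sim0}z^{k_j}\dim V(\mu_j)<0 .$$

In rank two, number the vertices so that $a=-a_{10}\le b=-a_{01}$. Then $ab\ge6$ and
$$\phi(z)=1-(a+1)z+(ab+a-1)z^{b+1}.$$
If $a=1$, then $\phi(3/5)\le-1/5+6(3/5)^7<0$.

If $a\ge2$, then $b\ge3$. Take $z=4/(3a+3)$, so that $\phi(z)<-1/3+(b+1)az^{b+1}$. The last term is at most $8(4/9)^4$ when $a=2$, and at most $16/81$ when $a\ge3$. Both numbers are less than $1/3$.

In higher rank we use the classification of hyperbolic diagrams (see [CC]). The symmetrizable strictly hyperbolic matrices of rank at least three are:

- two triangles with labels $1,2,2$;
- two triangles with labels $1,3,3$;
- three paths with labels $3,3$;
- one square with labels $1,2,1,2$;
- the four exceptional paths with labels $2,3$.

The table treats the first eight. Weights are written in the basis of fundamental weights with Bourbaki's numbering, and dimensions are computed by Weyl's formula.

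| Diagram and vertex $0$ | $J$ | $\lambda$ | $\mu_j$ | $\phi(z)$ | $z$ |
|---|---|---|---|---|---|
| $1,2,2$; $\alpha_0$ the only short root | $A_2$ | $(1,1)$ | $(1,4),(4,1)$ | $1-8z+70z^3$ | $1/5$ |
| $1,2,2$; $\alpha_0$ the only long root | $A_2$ | $(2,2)$ | $(2,5),(5,2)$ | $1-27z+162z^2$ | $1/12$ |
| $1,3,3$; $\alpha_0$ the only short root | $A_2$ | $(1,1)$ | $(2,5),(5,2)$ | $1-8z+162z^4$ | $1/5$ |
| $1,3,3$; $\alpha_0$ the only long root | $A_2$ | $(3,3)$ | $(4,7),(7,4)$ | $1-64z+520z^2$ | $1/16$ |
| $3,3$; both ends long, $0$ an end | $G_2$ | $(3,0)$ | $(4,1)$ | $1-77z+924z^2$ | $1/25$ |
| $3,3$; both ends short, $0$ an end | $G_2$ | $(0,1)$ | $(3,2)$ | $1-14z+1547z^4$ | $1/10$ |
| $3,3$; three lengths, $\alpha_0$ shortest | $G_2$ | $(1,0)$ | $(2,1)$ | $1-7z+189z^4$ | $1/5$ |
| $1,2,1,2$; $\alpha_0$ long | $C_3$ | $(2,0,1)$ | $(2,1,2),(4,2,0)$ | $1-216z+(5720+3900)z^2$ | $1/100$ |

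In each row $\phi(z)<0$. ∎

## 5. Golod–Shafarevich ideals and quotients

We can now state the main result.

**Theorem 5.1.** *Let $A$ be an indecomposable symmetrizable generalized Cartan matrix which is not one of the five exceptional matrices. Then $\mathfrak n$ has a Golod–Shafarevich ideal of finite codimension if and only if $A$ is of indefinite type. The ideal may be taken to be a sum of root spaces.*

*Proof.* If $A$ is indefinite, apply Proposition 2.3 together with Proposition 3.2 or 4.1. Conversely, a Golod–Shafarevich ideal has exponential growth by 1.3. By 1.4, this is impossible in finite and affine type. ∎

For the rest of the paper, $A$ is indefinite and not exceptional. We fix an ideal $\mathfrak a$ as in the theorem, and $\tau$ satisfying (1).

**Corollary 5.2.** *There is $\varepsilon>0$ with the following property. If $Z\subseteq\mathfrak n$ is a graded subspace with $Z(\tau)<\varepsilon$, then the quotient of $\mathfrak n$ by the ideal generated by $Z$ has exponential growth.*

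*Proof.* Only finitely many root spaces lie outside $\mathfrak a$, so $Z\subseteq\mathfrak a$ when $\varepsilon$ is small. The ideal of $\mathfrak n$ generated by $Z$ is then the ideal of $\mathfrak a$ generated by the spaces $(\operatorname{ad}w)Z$. Here $w$ runs over the PBW monomials in a homogeneous basis of a complement of $\mathfrak a$.

Adding these relations to a minimal presentation of $\mathfrak a$ increases the left side of (3) by at most $U(\mathfrak n/\mathfrak a)(\tau)\,Z(\tau)$. The first factor is finite. Hence (3) persists for small $\varepsilon$, and 1.3 applies. ∎

**Corollary 5.3.**

(i) *The algebra $\mathfrak n$ has at least $2^{\aleph_0}$ graded ideals.*

(ii) *The algebra $\mathfrak n$ has a graded quotient of exponential growth in which every $\operatorname{ad}x$ is locally nilpotent.*

*Proof.* (i) By Corollary 5.2 we may choose root vectors $y_1,y_2,\dots$ of strictly increasing heights, such that $\tau^{\deg y_n}<2^{-n}\varepsilon$ and $y_n$ is not in the ideal generated by its predecessors. By height, $y_n$ is not in the ideal generated by all the other $y_l$. So different subsets of $\{y_n\}$ generate different ideals.

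(ii) We use Golod's argument [Go]. For $d\ge1$, let $x$ and $y$ be generic linear combinations of a basis of root vectors of height at most $d$. The coefficients of $(\operatorname{ad}x)^Ny$, as a polynomial in the coordinates of $x$ and $y$, are homogeneous of height greater than $N$. Their number is bounded by a polynomial in $N$.

For a large $N=N_d$, their span $Z_d$ therefore satisfies $Z_d(\tau)<2^{-d}\varepsilon$. Apply Corollary 5.2 to $\sum_dZ_d$. ∎

## 6. Kac–Moody–Steinberg groups

In this section we also assume that $a_{ij}a_{ji}\le3$ for all $i\neq j$, and we take $\mathfrak n$ over $\mathbb Q$. If $\mathfrak m$ is a Lie algebra over $\mathbb F_p$ of class less than $p$, then $\exp\mathfrak m$ denotes the group given by the Campbell–Hausdorff formula.

For a large prime $p$, let $U_{ij}$ be the exponential of the reduction of $\mathfrak n_{\{i,j\}}$ modulo $p$. It is a maximal unipotent subgroup of a Chevalley group of rank two over $\mathbb F_p$, generated by $x_i=\exp e_i$ and $x_j=\exp e_j$. The *Kac–Moody–Steinberg group* $G_p$ has generators $x_i$ ($i\in I$) and the relations of all the groups $U_{ij}$.

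If every subdiagram with three vertices is of finite type, as for $E_{10}$, then $G_p$ is the positive unipotent subgroup of the minimal Kac–Moody group over $\mathbb F_p$ (see [Ti, AM, CM]). We do not need this identification in the proofs.

Let $F$ be a free pro-$p$ group on finitely many generators $x_i$, with degrees $d_i\in\mathbb Z_{>0}$. The Magnus embedding $x_i\mapsto1+u_i$, with $\deg u_i=d_i$, defines a degree function on $F$. Let $F_n$ be the subgroup of elements of degree at least $n$. We use two classical facts:

- $\operatorname{gr}F$ is the free restricted Lie algebra on the images $e_i$ of the $x_i$ [La];
- a graded restricted subalgebra of $\operatorname{gr}F$ is free on homogeneous generators [Wi].

A pro-$p$ group is *generalized Golod–Shafarevich* if it has a presentation $\langle X\mid\mathcal R\rangle$, with $X$ finite, such that
$$1-\sum_{x\in X}\theta^{\deg x}+\sum_{r\in\mathcal R}\theta^{\deg r}<0 \tag{6}$$
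for some choice of degrees and some $\theta\in(0,1)$. Such a group is infinite [Er3]. An abstract group is generalized Golod–Shafarevich if its pro-$p$ completion is.

**Lemma 6.1.** *Let $\mathfrak m$ be a finite-dimensional graded Lie algebra over $\mathbb F_p$ of class less than $p$, generated by elements $m_i$ of degree $d_i$. Give $\mathfrak m$ the zero $p$-map. Let $E$ be the kernel of the map $F\to\exp\mathfrak m$, $x_i\mapsto\exp m_i$. Then $\operatorname{gr}E$ is the kernel of the map $\operatorname{gr}F\to\mathfrak m$, $e_i\mapsto m_i$.*

*Proof.* The algebra $\operatorname{gr}F$ is spanned by the $p^s$-th powers ($s\ge0$) of Lie monomials. So every element of $F_n$ is a convergent product of $p^s$-th powers of iterated commutators, each factor having formal degree at least $n$.

Hence $F_n$ maps into $\exp\mathfrak m_{\ge n}$, and the associated graded map is the stated surjection. By completeness, $F_n$ maps onto $\exp\mathfrak m_{\ge n}$. The description of $\operatorname{gr}E$ follows. ∎

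The next proof combines Theorem 5.1 with a weighted Reidemeister–Schreier count of the kind used in [Er2, EJ2].

**Theorem 6.2.** *Let $A$ be indecomposable, symmetrizable, indefinite and not exceptional, with $a_{ij}a_{ji}\le3$ for $i\ne j$. For all sufficiently large $p$, the group $G_p$ has a normal subgroup of $p$-power index which is generalized Golod–Shafarevich.*

*Proof.* The series $H_1(\mathfrak a)(\tau)$ is a polynomial and $H_2(\mathfrak a)(\tau)$ is monotone. Decreasing the $\tau_i$ slightly, we may therefore assume that $\tau_i=\theta^{d_i}$ with $d_i\in\mathbb Z_{>0}$. Grade $\mathfrak n$ by $\deg e_i=d_i$, and let $h_l(n)$ be the dimension of $H_l(\mathfrak a)$ in degree $n$.

Each $U_{ij}$ has order at most $p^6$. Power-commutator presentations show that $G_p$ has a presentation on the $x_i$ with at most $C$ relators, where $C$ does not depend on $p$. Put $c=\dim\mathfrak n/\mathfrak a$ and
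$$\varepsilon_M=C\sum_{n\ge0}(n+1)^c\,\theta^{\max(n,M)}.$$
Then $\varepsilon_M\to0$ as $M\to\infty$. Fix $M$ exceeding all degrees occurring in $\mathfrak n/\mathfrak a$, and such that
$$1+\sum_{n\le M}\big(h_2(n)-h_1(n)\big)\theta^n+\varepsilon_M<0. \tag{7}$$

Let $\mathfrak n_p$ be the Lie algebra over $\mathbb F_p$ defined by the Serre relations. Let $\mathfrak a_p$ be its ideal obtained by omitting the $Q_+$-degrees that occur in $\mathfrak n/\mathfrak a$. In degrees at most $M$, the dimensions of these algebras and of their homology are determined by the ranks of finitely many integer matrices. We take $p>M$ so large that these dimensions agree with those for $\mathfrak n$ and $\mathfrak a$.

Write the pro-$p$ completion of $G_p$ as $F/R$. Applying Lemma 6.1 to the groups $U_{ij}$, we see that $\operatorname{gr}R$ contains the Serre elements. On the other hand, $G_p$ maps onto $\exp(\mathfrak n_p/(\mathfrak n_p)_{>M})$. By the same lemma, $\operatorname{gr}R$ maps to zero in $\mathfrak n_p/(\mathfrak n_p)_{>M}$. No $p$-th powers occur in degrees at most $M$, so
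$$\operatorname{gr}F/\operatorname{gr}R\cong\mathfrak n_p\quad\text{in degrees at most }M. \tag{8}$$

Let $E\supseteq R$ be the kernel of $F\to\exp(\mathfrak n_p/\mathfrak a_p)$. Choose homogeneous free generators of $\operatorname{gr}E$ and lift them to a set $X\subset E$. The free pro-$p$ group on $X$ maps to $E$, and this map is an isomorphism on associated graded algebras. Hence $E$ is free on $X$, and the degree function defined by $X$ is the restriction of that of $F$. The set $X$ is finite because $E$ is open.

We now choose normal generators of $R$ in $E$. Let $X_n$ be the set of elements of $X$ of degree $n$. By Lemma 6.1, (8) and the sequence (2), for $n\le M$ we have
$$\dim\big(\operatorname{gr}R/[\operatorname{gr}E,\operatorname{gr}R]\big)_n=|X_n|-h_1(n)+h_2(n).$$
Lift bases of these spaces to a set $\mathcal R_1\subset R$, preserving degrees. By induction on degree, every element of $R$ is congruent to an element of $R\cap F_{M+1}$ modulo the normal closure of $\mathcal R_1$ in $E$.

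The space $R/R^p[R,E]$ is a module over $\mathbb F_p[F/E]$, generated by the at most $C$ defining relators $r$. Choose a polycyclic generating sequence $g_1,\dots,g_c$ of $F/E$. The products $(g_1-1)^{n_1}\cdots(g_c-1)^{n_c}$ span the group algebra. Such a product applied to $r$ is represented by an iterated commutator lying in $F_n$, where $n=\sum n_l$. For each $n$ there are at most $C(n+1)^c$ of these commutators. By the Frattini argument, together they normally generate $R$ in $E$.

Replace each commutator with $n\le M$ by an element of $R\cap F_{M+1}$ congruent to it as above. Call the resulting set of relators $\mathcal R_2$. Then
$$E/R=\langle X\mid\mathcal R_1\cup\mathcal R_2\rangle,\qquad \sum_{r\in\mathcal R_2}\theta^{\deg r}\le\varepsilon_M.$$
For this presentation, the left side of (6) is at most the left side of (7).

Finally, the kernel of $G_p\to\exp(\mathfrak n_p/\mathfrak a_p)$ is normal of $p$-power index, so its pro-$p$ completion is $E/R$. ∎

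**Corollary 6.3.** *Under the same hypotheses, $G_p$ has an infinite residually finite quotient in which every element has $p$-power order.*

*Proof.* Enumerate the words $w_1,w_2,\dots$ in the $x_i^{\pm1}$. To the presentation of $E/R$ add the elements $w_n^{p^{s_n}}$, together with their conjugates by a transversal of $E$ in $F$. If the $s_n$ are large and grow quickly, these elements lie in $E$ and (6) persists.

Their normal closure in $E$ is normal in $F$, so we obtain an infinite quotient of $F/R$. The image of $G_p$ in this quotient is dense, hence infinite, and it has the required properties. ∎

Theorem 6.2 applies to every connected simply-laced diagram of indefinite type. For these diagrams and large $p$, the group $G_p$ has property (T) [EJ1], and so do its subgroups of finite index. Thus every such diagram, including $E_{10}$, yields finitely presented generalized Golod–Shafarevich groups with property (T).

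## References

[AM] P. Abramenko and B. Mühlherr, *Présentations de certaines BN-paires jumelées comme sommes amalgamées*, C. R. Acad. Sci. Paris Sér. I **325** (1997), 701–706.

[BKM] G. Benkart, S.-J. Kang and K.C. Misra, *Graded Lie algebras of Kac–Moody type*, Adv. Math. **97** (1993), 154–190.

[CC] L. Carbone, S. Chung, L. Cobbs, R. McRae, D. Nandi, Y. Naqvi and D. Penta, *Classification of hyperbolic Dynkin diagrams, root lengths and Weyl group orbits*, J. Phys. A **43** (2010), 155209.

[CM] P.-E. Caprace and T. Marquis, *Amalgams of rational unipotent groups and residual nilpotence*, arXiv:2402.14507.

[Er1] M. Ershov, *Golod–Shafarevich groups with property (T) and Kac–Moody groups*, Duke Math. J. **145** (2008), 309–339.

[Er2] M. Ershov, *Kazhdan quotients of Golod–Shafarevich groups*, Proc. London Math. Soc. **102** (2011), 599–636.

[Er3] M. Ershov, *Golod–Shafarevich groups: a survey*, Internat. J. Algebra Comput. **22** (2012), 1230001.

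[EJ1] M. Ershov and A. Jaikin-Zapirain, *Property (T) for noncommutative universal lattices*, Invent. Math. **179** (2010), 303–347.

[EJ2] M. Ershov and A. Jaikin-Zapirain, *Groups of positive weighted deficiency and their applications*, J. Reine Angew. Math. **677** (2013), 71–134.

[FF] A.J. Feingold and I.B. Frenkel, *A hyperbolic Kac–Moody algebra and the theory of Siegel modular forms of genus 2*, Math. Ann. **263** (1983), 87–144.

[GL] H. Garland and J. Lepowsky, *Lie algebra homology and the Macdonald–Kac formulas*, Invent. Math. **34** (1976), 37–76.

[GKO] P. Goddard, A. Kent and D. Olive, *Virasoro algebras and coset space models*, Phys. Lett. B **152** (1985), 88–92.

[Go] E.S. Golod, *On nil-algebras and finitely approximable p-groups*, Izv. Akad. Nauk SSSR Ser. Mat. **28** (1964), 273–276.

[GS] E.S. Golod and I.R. Shafarevich, *On the class field tower*, Izv. Akad. Nauk SSSR Ser. Mat. **28** (1964), 261–272.

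[K] V.G. Kac, *Infinite-dimensional Lie algebras*, 3rd edition, Cambridge University Press, Cambridge, 1990.

[KW] V.G. Kac and M. Wakimoto, *Modular and conformal invariance constraints in representation theory of affine algebras*, Adv. Math. **70** (1988), 156–236.

[La] M. Lazard, *Groupes analytiques p-adiques*, Publ. Math. IHÉS **26** (1965).

[Ma] T. Marquis, *On the structure of Kac–Moody algebras*, Canad. J. Math. **73** (2021), 1124–1152.

[Ti] J. Tits, *Ensembles ordonnés, immeubles et sommes amalgamées*, Bull. Soc. Math. Belg. Sér. A **38** (1986), 367–387.

[Wi] E. Witt, *Die Unterringe der freien Lieschen Ringe*, Math. Z. **64** (1956), 195–216.
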